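\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[bookmarks=true]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\al}[1]{\mathcal{#1}}
\newcommand{\sr}[1]{\mathscr{#1}}
\newcommand{\ak}[1]{\mathfrak{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Anti-invariant bundles and base points of the theta system]{Anti-invariant vector bundles and the base locus of the generalised theta system}
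\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An anti-invariant vector bundle of odd parity has a section after every twist by the Prym variety. We prove a converse: a bundle of Euler characteristic zero with exactly one section along an abelian subvariety of the Jacobian of dimension at least three, outside codimension three, comes from an involution and is anti-invariant. On a hyperelliptic curve of genus $g$, it follows that the odd anti-invariant bundles form generically reduced irreducible components of the base scheme of the theta system, in every even rank $r\geqslant4$. In rank four we determine the whole base scheme. It is the disjoint union of $2^{2g}$ copies of the variety of $(g-3)$-planes in a smooth intersection of two quadrics in $\bb P^{2g+1}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a smooth projective complex curve of genus $g\geqslant2$ with Jacobian $J$. Let $\al{SU}_X(r)$ be the moduli space of semistable bundles of rank $r$ with trivial determinant, and $\al L$ its determinant line bundle. By \cite{BNR}, the base points of $|\al L|$ are the bundles \emph{without theta divisor}, namely those $F$ with $H^0(F\otimes L)\neq0$ for all $L\in\Pic^{g-1}(X)$. The description of this locus is one of the basic problems on generalised theta functions (see \cite{Be}). Raynaud \cite{Ray} showed that it is empty for $r=2$ and found the first base points. Further examples and lower bounds for its dimension are due to Popa \cite{Po}, Arcara \cite{Ar} and Schneider \cite{Sc}, and Pauly \cite{P1} found base points of rank four on every hyperelliptic curve. As far as we know, a non-empty base locus has been determined in one case only: for $g=2$ and $r=4$ it consists of $16$ reduced points (Pauly \cite{P2}, after Hitching \cite{Hi}).

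Assume that $X$ has an involution $\sigma$. Zelaci \cite{Ze} studied the bundles whose pullback by $\sigma$ is their dual, as higher rank analogues of the points of the Prym variety. He divided the $\sigma$-alternating ones into two families according to a parity. We normalise these bundles by $\chi(E)=0$ (Definition \ref{defalt}), so that the parity is that of $h^0(E)$. By Mumford's theorem \cite{Mum}, an \emph{odd} bundle satisfies
$$H^0(E\otimes L)\neq0\quad\text{for all }L\in\Prym(X,\sigma).$$
Here Prym varieties are connected. For the hyperelliptic involution the Prym variety is $J$, so odd bundles have no theta divisor. In this paper we reverse this implication in two situations.

Let $P\subset J$ be an abelian subvariety. We say that a vector bundle $E$ is \emph{tight} on $P$ if $\chi(E)=0$ and $h^0(E\otimes L)=1$ for all $L\in P$ outside a closed subset of codimension at least $3$.

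\begin{theo}\label{main1}
\begin{enumerate}
\item Let $E$ be tight on $P$, with $\dim P\geqslant3$. Let $q:X\ra X_1$ be the map onto the normalisation of the image of $X$ in the dual abelian variety $\hat P$. Then $X_1$ has an involution $\sigma$ such that $P\subset q^*\Prym(X_1,\sigma)$ and $q_*E$ is a stable odd $\sigma$-alternating bundle.
\item Conversely, let $\sigma$ be an involution of $X$ and $r\geqslant2$, with $r\geqslant4$ if $X/\sigma=\bb P^1$. A general deformation of an odd $\sigma$-alternating bundle of rank $r$, as a $\sigma$-alternating bundle, is tight on $\Prym(X,\sigma)$.
\end{enumerate}
\end{theo}

In particular a curve is hyperelliptic if and only if it carries a bundle which is tight on $J$.

Let now $X$ be hyperelliptic, with involution $\sigma$, and fix a theta characteristic $\kappa$. Denote by $\al B_r\subset\al{SU}_X(r)$ the base scheme of $|\al L|$, and by $\al S_r\subset\al{SU}_X(r)$ the smooth variety of stable bundles $F$ such that $F\otimes\kappa$ is $\sigma$-alternating and odd.

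\begin{theo}\label{main2}
Let $X$ be hyperelliptic and let $r\geqslant4$ be even. Then $\al S_r$ is non-empty, and $\al B_r$ coincides with $\al S_r$, as a scheme, in a neighbourhood of a dense open subset of $\al S_r$. Hence the closure of $\al S_r$ is a union of generically reduced irreducible components of $\al B_r$, of dimension
$$\frac{r^2}{2}(g-1)-\frac r2(g+1)-g.$$
\end{theo}

Our main result is that in rank four there is nothing else. Write $X$ as a double cover of $\bb P^1$ branched at $\lambda_1,\dots,\lambda_{2g+2}\in\bb C$. Let $\bb F$ be the variety of vector subspaces of dimension $g-2$ of $\bb C^{2g+2}$ which are isotropic for both $\sum z_i^2$ and $\sum\lambda_iz_i^2$.

\begin{theo}\label{main3}
Let $X$ be any hyperelliptic curve of genus $g\geqslant2$.
\begin{enumerate}
\item We have $\al B_4=\al S_4$ as schemes. Thus a semistable bundle of rank four and slope $g-1$ has no theta divisor if and only if it is $\sigma$-alternating and odd.
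\item The scheme $\al B_4$ is isomorphic to the disjoint union of $2^{2g}$ copies of $\bb F$. In particular it is smooth of dimension $5(g-2)$.
\end{enumerate}
\end{theo}

\begin{coro}
On a hyperelliptic curve, the theta map $\al{SU}_X(4)\dashrightarrow|4\Theta|$ is resolved by one blow-up with smooth centre.
\end{coro}

\begin{rema}
\begin{enumerate}
\item For $g=2$ the variety $\bb F$ is a point, and we recover the $16$ reduced points of \cite{P2}. For $g=3$ we get $64$ copies of an intersection of two quadrics in $\bb P^7$.
\item Theorem \ref{main3} makes no assumption on the locus where $h^0$ jumps, and its proof is independent of Theorem \ref{main1}(1).
\item We do not treat rank four on non-hyperelliptic curves, and for $r>4$ we do not determine the other components of $\al B_r$.
\end{enumerate}
\end{rema}

In rank one, Theorem \ref{main1} concerns abelian varieties inside the theta divisor of $X$. Those of the largest possible dimension were related to \'etale double covers by Ciliberto, Mendes Lopes and Pardini \cite{CMP}. For an \'etale double cover, the jump locus is the Prym--Brill--Noether locus $V^2$ of Welters \cite{We}, which Lahoz and Naranjo \cite{LN} studied by the Fourier--Mukai transform. The recovery of a curve as the support of such a transform appears in \cite{BP}. The self-duality that we use is modelled on the theorem of Buchsbaum and Eisenbud \cite{BE} on Gorenstein ideals of codimension three.

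The space curves of Section \ref{rankfour} extend to all genera the curve of degree $5$ used in \cite{P2}. The points and planes that they define form a Cox configuration (see \cite{KS}), which suggested the argument. The link between bundles on hyperelliptic curves and linear spaces in two quadrics is due to Desale and Ramanan \cite{DR} and, for spin groups, to Ramanan \cite{Ram}; see also \cite{BHL}. Section \ref{quadrics} is a direct version of Ramanan's construction for $\mathrm{Spin}_6=\mathrm{SL}_4$.

\medskip
\textbf{Plan of the paper.} Section \ref{prel} fixes notation. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{converse}. The two parts of Theorem \ref{main3} are proved in Sections \ref{rankfour} and \ref{quadrics}.

\section{Preliminaries}\label{prel}
We write $K$ for the canonical bundle of $X$ and usually omit the sign $\otimes$. Sums of differences $y-y'$ of points of $X$ fill $J$. Hence an object attached to a general $M\in\Pic^d(X)$, which is the same for $M$ and $M(y-y')$ when $(M,y,y')$ is general, does not depend on the general $M$. We use this remark without further mention.

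\subsection{The cohomology complex}
Let $\al P$ be the Poincar\'e bundle on $X\times J$, trivial on $\{x_0\}\times J$. Let $P\subset J$ be an abelian subvariety and $\theta$ the restriction to $P$ of the principal polarisation. For a bundle $E$ of rank $r$, the complex
$$\al R(E)=R\,\mathrm{pr}_{P*}(\mathrm{pr}_X^*E\otimes\al P)$$
on $P$ is represented by a map $d:F^0\ra F^1$ of vector bundles, and $\mathrm{ch}\,\al R(E)=\chi(E)-r\theta$. For such a complex $\al A$ we denote by $\al A^t$ the transposed complex, again in degrees $0$ and $1$.

Let $\alpha:X\ra\hat P$ be the map $x\mapsto\al P_x|_P$ and let $\Phi:D^b(\hat P)\ra D^b(P)$ be the Fourier--Mukai equivalence \cite{Muk}. For $c\in\hat P$, Serre duality gives
\begin{equation}\label{FM}
\al R(E)=\Phi(\alpha_*E),\qquad\al R(E)^t\otimes c=\Phi\big((c-\alpha)_*(E^*K)\big).
\end{equation}

Let $R$ be an Artinian local $\bb C$-algebra and $E_R$ a bundle on $X_R$ with $\chi=0$. We say that $E_R$ has no theta divisor if $\det d$ vanishes identically on $J_R$. By \cite{BNR}, the divisors $\{F\,|\,H^0(FL)\neq0\}$ span $|\al L|$. So a deformation $F_R$ of a stable bundle, with trivial determinant, is an $R$-point of the base scheme if and only if $F_R\kappa$ has no theta divisor.

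In a family of bundles over a smooth base with constant $h^0$, all sections extend, so the Kodaira--Spencer classes act by zero from $H^0$ to $H^1$. Applied to the twists of a fixed bundle, this gives the following standard fact.

\begin{lemm}\label{petri}
Let $F$ be a vector bundle and $M\in\Pic^d(X)$ general. The pairing $H^0(FM)\times H^0(F^*KM^{-1})\ra H^0(K)$ is zero. In particular, if $FM$ is generically generated by its sections, then $H^1(FM)=0$.
\end{lemm}

\subsection{Anti-invariant vector bundles}
Let $\sigma$ be an involution of $X$, with quotient $\pi:X\ra Y$. Put
$$E^\dagger=\sigma^*(E^*K).$$
Rational sections $s$ of $E$ and $t$ of $E^\dagger$ define a rational $1$-form $\gen{s,t}=s\cdot\sigma^*t$.

\begin{defi}\label{defalt}
An isomorphism $\psi:E\ra E^\dagger$ is \emph{$\sigma$-alternating} if
$$\gen{s,\psi t}=\sigma^*\gen{t,\psi s}$$
for all $s,t$, where $\sigma^*$ is the pullback of forms. It is \emph{$\sigma$-symmetric} if the same holds with a minus sign. A $\sigma$-alternating bundle is \emph{odd} if $h^0(E)$ is odd.
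\end{defi}

The terminology comes from the fixed points of $\sigma$, where $\sigma^*$ acts by $-1$ on the fibre of $K$. If $X$ is hyperelliptic, $E$ is $\sigma$-alternating exactly when $E\kappa^{-1}$ is so in the sense of \cite{Ze}. If $E$ is stable, any isomorphism $E\cong E^\dagger$ is of one of the two types.

The trace of $\gen{s,\psi t}$ is a non-degenerate $K_Y$-valued form $b$ on $\pi_*E$. It is symmetric when $\psi$ is $\sigma$-alternating, and symplectic when $\psi$ is $\sigma$-symmetric. In the first case the parity of $h^0(E)$ is invariant under deformation \cite{Mum}. Twisting by $\Prym(X,\sigma)$ preserves the type, hence the parity.

Let $\ak u\subset\pi_*\End(E)$ be the bundle of endomorphisms which are skew-adjoint for $b$. The deformations of $(E,\psi)$ have tangent space $H^1(Y,\ak u)$, and they are unobstructed because $Y$ is a curve. The stable odd bundles form an open and closed part of the fixed scheme of $\dagger$ on the moduli space of stable bundles, so they form a smooth variety. If $\sigma$ has $2n$ fixed points, its dimension is $r^2(g-1)/2-nr/2$ by \cite[\S3.2]{Ze}. In the hyperelliptic case $n=g+1$ and this variety is invariant under $J$. Hence $\al S_r$ is smooth, of the dimension stated in Theorem \ref{main2}, and $\al S_r\subset\al B_r$.

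\section{A converse to Mumford's theorem}\label{converse}
\subsection{Self-duality}
\begin{lemm}\label{extension}
Let $S$ be the product of a smooth variety with the spectrum of an Artinian local $\bb C$-algebra, and $Z\subset S$ closed of codimension at least $3$. Let $\al A,\al A'$ be complexes of vector bundles on $S$ in degrees $0,1$. If they are isomorphic in the derived category of $S\setminus Z$, they are isomorphic in that of $S$.
\end{lemm}
\begin{proof}
The complex $\al Hom(\al A,\al A')$ consists of vector bundles in degrees $\geqslant-1$, and $H^i_Z$ of a vector bundle vanishes for $i\leqslant2$. So its hypercohomology with supports in $Z$ vanishes in degrees $0$ and $1$. Therefore morphisms extend uniquely from $S\setminus Z$ to $S$. Apply this to an isomorphism, to its inverse and to their composites.
\end{proof}

Let $E$ be tight on $P$, of rank $r$. Let $U\subset P$ be the open set where $h^0(EL)=1$, and $Z$ its complement. On $U$ the kernel and cokernel of $d$ are line bundles. Denote by $\al K$ and $\al C$ their extensions to $P$.

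\begin{prop}\label{selfdual}
Assume that $\dim P\geqslant2$.
\begin{enumerate}
\item $\al R(E)\cong\al R(E)^t\otimes\al K\al C$.
\item $\theta\cdot c_1(\al K)=-\frac r2\theta^2$. If $\dim P\geqslant3$, then $c_1(\al K)=-c_1(\al C)=-\frac r2\theta$.
\item $E$ is stable.
\end{enumerate}
\end{prop}
\begin{proof}
(1) On $U$ the complex is determined, up to isomorphism, by the class $e\in H^2(U,\al K\al C^{-1})$ of the exact sequence
$$0\ra\al K\ra F^0\ra F^1\ra\al C\ra0.$$
The dual sequence, tensored by $\al K\al C$, has the same end terms and has class $\pm e$. So the two complexes are isomorphic on $U$, and Lemma \ref{extension} applies.

(2) Put $k=c_1(\al K)$ and $m=c_1(\al C)$. The restriction $H^i(P,\bb Q)\ra H^i(U,\bb Q)$ is injective for $i\leqslant4$. Comparing Chern characters on $U$, we get $k-m=-r\theta$ and $k^2=m^2$. Hence $\theta(k+m)=0$. If $\dim P\geqslant3$, the hard Lefschetz theorem gives $k+m=0$.

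(3) Let $F\subset E$ be a subbundle of rank $0<s<r$ with $\chi(F)\geqslant0$. If $\chi(F)>0$, then $h^0(FL)=1$ and $h^1(FL)=0$ for $L\in U$, so $\al R(F)=\al K$ on $U$. This gives $k=-s\theta$ and $k^2=0$, which is absurd. So $\chi(F)=0$.

If $H^0(FL)\neq0$ for all $L\in P$, then $F$ is tight with the same $\al K$ as $E$, and (2) gives $s=r$. So $FL$ has no cohomology for general $L$, and $H^1((E/F)L)\neq0$ for all $L\in P$. The same argument, applied to the subbundle $(E/F)^*K$ of the tight bundle $E^*K$, now gives a contradiction.
\end{proof}

\subsection{The involution}
\begin{proof}[Proof of Theorem \ref{main1}(1)]
The inclusion $P\subset J$ factors through $q^*:J(X_1)\ra J$, and $\al R(E)=\al R(q_*E)$. Replacing $(X,E)$ by $(X_1,q_*E)$, we may assume that $\alpha$ is birational onto its image.

By Proposition \ref{selfdual}, $E$ is stable and $c=\al K\al C$ belongs to $\hat P$. By (\ref{FM}) we have
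$$\alpha_*E\cong(c-\alpha)_*(E^*K).$$
The supports coincide, so $X$ has an automorphism $\sigma$ with $\alpha\sigma=c-\alpha$. It is an involution and acts by $-1$ on $P$, so $P\subset\Prym(X,\sigma)$. The isomorphism becomes $\alpha_*E\cong\alpha_*E^\dagger$. It is linear over the function field of $\alpha(X)$, hence over $\al O_X$. We obtain an isomorphism $\psi:E\ra E^\dagger$. If it is $\sigma$-alternating, then $E$ is odd and we are done.

Suppose that $\psi$ is $\sigma$-symmetric. Locally on $P$, the bundles $\al V=\pi_*(EL)$ form a family of $K_Y$-valued symplectic bundles. As in \cite{Mum}, for a large effective divisor $D$ on $Y$, the spaces $H^0(\al V(D))$ and $\Lambda=H^0(\al V/\al V(-D))$ are Lagrangian in $H^0(\al V(D)/\al V(-D))$, with intersection $H^0(\al V)$. On a small neighbourhood $S$ of any point of $P$, choose a Lagrangian complement to both. We get a symmetric map $\delta:\Lambda\ra\Lambda^*$ whose corank at $L$ is $h^0(EL)$.

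On $S\cap U$ let $\al N=\ker\delta$ and $I=\Lambda/\al N$, and let $\varepsilon\in H^1(I^*\al N)$ be the class of this extension. The map $\delta$ induces a non-degenerate symmetric form on $I$, hence on $I^*$. The sequence $0\ra\al N\ra\Lambda\ra\Lambda^*\ra\al N^{-1}\ra0$ is the splice of $\varepsilon$ and its dual. Its class in $H^2(\al N^2)$ is therefore, up to sign, the image of $\varepsilon\cup\varepsilon$ under a symmetric form. It vanishes because $\varepsilon$ has odd degree.

So the complex $\delta$ is isomorphic to $\al N\oplus\al N^{-1}[-1]$ on $S\cap U$, and on $S$ by Lemma \ref{extension}. Its corank is then constant, and $Z$ is empty. Now $\mathrm{ch}_3\,\al R(E)=0$ gives $c_1(\al K)^3=c_1(\al C)^3$. By Proposition \ref{selfdual}(2) this means $\theta^3=0$, which is false.
\end{proof}

\subsection{General odd bundles}
\begin{proof}[Proof of Theorem \ref{main1}(2)]
Let $S$ be a smooth variety carrying a family of odd bundles of rank $r$, whose Kodaira--Spencer map to $H^1(Y,\ak u)$ is everywhere surjective. We claim that $\{h^0\geqslant3\}$ has codimension at least $3$ in $S$. The family of twists over $S\times\Prym(X,\sigma)$ has, locally, the same property. So the claim implies the theorem.

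Let $E$ be a member of the family, $\al V=\pi_*E$, and $N$ a line bundle on $Y$. Sections $s\neq0$ of $\al VN^{-1}$ and $t$ of $\al VN$ define a linear form
$$\mu(s,t):H^1(\ak u)\lra H^1(K_Y)=\bb C,\qquad\xi\longmapsto b(\xi s,t).$$
By Serre duality it vanishes if and only if $b(As,t)=0$ for all local sections $A$ of $\ak u$. At a general point of $Y$ we have $\al V=V\oplus V^*$ and $\ak u=\ak{gl}(V)$. Write $s=(v,v^*)$, where $v,v^*\neq0$, and $t=(w,w^*)$. The condition reads $v\otimes w^*=w\otimes v^*$. Hence $\mu(s,t)=0$ if and only if $t$ lies in the line subbundle of $\al V$ spanned by $s$.

Let $T$ be a component of $\{h^0\geqslant3\}$ and $E$ a general point of $T$. Suppose first that no line subbundle of $\al V$ has two independent sections. Take $N=\al O_Y$ and a subspace $H\subset H^0(\al V)$ of dimension $3$. All elements of $\Lambda^2H$ are decomposable, so $\mu$ is injective on $\Lambda^2H$. Its image annihilates the tangent space of $T$, so $\mathrm{codim}\,T\geqslant3$.

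Otherwise, after an \'etale base change on an open subset of $T$, we have a family of line subbundles $s:N\ra\al V$ with $h^0(N)\geqslant2$, of some degree $e\geqslant1$. Such line bundles depend on at most $e-1$ parameters. So $N$ is constant on a smooth subvariety of codimension at most $e-1$ in $T$. The tangent space of this subvariety is annihilated by $\mu(s,t)$ for all $t\in H^0(\al VN)$. We have
$$h^0(\al VN)=2re+h^0(\al VN^{-1})\geqslant2re+1,$$
and the kernel $H^0(N^2)$ of $t\mapsto\mu(s,t)$ has dimension at most $2e+1$. Therefore
$$\mathrm{codim}\,T\geqslant(2r-2)e-(e-1)=(2r-3)e+1.$$
This is at least $3$ unless $r=2$ and $e=1$, and $e=1$ forces $Y=\bb P^1$.
\end{proof}

\subsection{The hyperelliptic case}
\begin{proof}[Proof of Theorem \ref{main2}]
If $A$ has rank $r/2$ and $\chi(A)=1$, then $A\oplus A^\dagger$ is $\sigma$-alternating, and it is odd since $h^0(A^\dagger)=h^1(A)$. A general deformation is tight on $J$, hence stable. So $\al S_r$ is non-empty, and the tight bundles contain a dense open subset of it.

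Let $E$ be odd and tight on $J$, and let $E_R$ be a deformation without theta divisor over an Artinian local algebra $R$. It is enough to show that $E_R\cong E_R^\dagger$, for then $\al B_r$ and $\al S_r$ have the same formal completion at this point.

Locally on $U_R$, the complex $\al R(E_R)$ is represented by a $1\times1$ matrix, and this matrix is zero by hypothesis. So its cohomology sheaves are line bundles $\al K_R$, $\al C_R$ on $U_R$. They extend to $J_R$, by induction on the length of $R$, because $H^1(U,\al O)=H^1(J,\al O)$. The proof of Proposition \ref{selfdual}(1) gives $\al R(E_R)\cong\al R(E_R)^t\otimes c$ with $c=\al K_R\al C_R$.

Since $E\cong E^\dagger$, formula (\ref{FM}) shows that the reduction of $c$ is the point $\alpha+\alpha\sigma$ of $\hat J$. Thus $c\in\hat J(R)$, and $\alpha_*E_R\cong(c-\alpha)_*(E_R^*K)$. Both maps are closed embeddings of $X_R$. Comparing scheme-theoretic supports, we find that $c-\alpha=\alpha\sigma_R$ for an automorphism $\sigma_R$ of $X_R$ which lifts $\sigma$. As $X$ has no vector fields, $\sigma_R=\sigma$. Hence $E_R\cong E_R^\dagger$.
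\end{proof}

\section{The base locus in rank four}\label{rankfour}
From now on $X$ is hyperelliptic, $\pi:X\ra\bb P^1$ is the double cover and $H=\pi^*\al O(1)$. For $L\in J$ and $y_1,y_2\in X$, put $L'=L(y_1-y_2)$. The feature of hyperelliptic curves that we use throughout is that $L$ and $L'$ embed in \emph{two} common line bundles of degree one:
\begin{equation}\label{square}
M=L(y_1)=L'(y_2),\qquad M'=L(\sigma y_2)=L'(\sigma y_1).
\end{equation}

\subsection{The space curves}
\begin{lemm}\label{increments}
Let $F$ be a bundle of rank $r$ whose subsheaves all have $\chi\leqslant0$, and assume that $H^0(FL)\neq0$ for all $L\in J$. Let $h_d=h^0(FM)$ for general $M\in\Pic^d(X)$, and $\eta_d=h_d-h_{d-1}$. Then $0<\eta_0<\eta_1<r$. If moreover $\chi(F)=0$ and $r\leqslant4$, then $h_{-1}=0$, $h_0=1$ and $h_1=r$.
\end{lemm}
\begin{proof}
Let $F_M\subset F$ be the subbundle generically spanned by $H^0(FM)$. Its rank is $\eta_d$, so $\eta_d>0$ if and only if $h_d>0$. We have $F_M\subset F_{M(y)}$.

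Let $d\leqslant0$ and suppose that $\eta_d=\eta_{d+1}>0$. Then $F_M=F_{M(y-y')}$, so $F_M$ is a fixed subbundle $F_0$. Lemma \ref{petri} gives $H^1(F_0M)=0$, so $\chi(F_0)\geqslant\chi(F_0M)>0$, a contradiction. Thus $\eta_d<\eta_{d+1}$ whenever $d\leqslant0$ and $\eta_d>0$. If $\eta_1=r$, Lemma \ref{petri} gives $h_1=\chi(F)+r\leqslant r$, whereas $h_1=h_0+r>r$. This proves the first assertion.

If $\chi(F)=0$, the same applies to $F^*K$, whose invariants satisfy $h'_d=h_{-d}+rd$ and $\eta_0'=r-\eta_1$. For $r\leqslant4$ we get $\eta_0+\eta'_0\leqslant3$, so one of the two equals $1$, say $\eta_0$. Then $\eta_{-1}=0$, so $h_{-1}=0$ and $h_0=h'_0=1$. It follows that $h'_{-1}=0$, that is $h_1=r$.
\end{proof}

Let $E$ be a semistable bundle of rank $r\leqslant4$, with $\chi(E)=0$ and without theta divisor. When $h^0(EL)=1$, let $a_L$ be a generator of $H^0(EL)$. For general $M\in\Pic^1(X)$, the space $V_M=H^0(EM)$ has dimension $r$ and generates a sheaf $G_M\subset EM$ of rank $r-1$:
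$$0\lra N_M\lra V_M\otimes\al O_X\lra G_M\lra0.$$
The line bundle $N_M$ defines a morphism $\gamma_M$ from $X$ to the space $\bb P(V_M)$ of lines in $V_M$. For general $y$, the line $\gamma_M(y)$ is spanned by $a_{M(-y)}$.

\begin{lemm}\label{nonplanar}
We have $r=4$, the bundle $E$ is stable, and $\gamma_M(X)$ spans $\bb P(V_M)$.
\end{lemm}
\begin{proof}
Suppose that the lines $\gamma_M(y)$ span a space of dimension at most $3$. This space generically spans a subbundle $F_M\subset E$ of rank at most $2$. Let $\ell_L\subset E$ be the line subbundle spanned by $a_L$. In (\ref{square}), both $\ell_L$ and $\ell_{L'}$ lie in $F_M$ and in $F_{M'}$. So $\ell_L=\ell_{L'}$ or $F_M=F_{M'}$. In both cases a fixed subbundle of rank at most $2$ contains the general $\ell_L$, contrary to Lemma \ref{increments}. So $r=4$ and $\gamma_M(X)$ spans. If $E$ were not stable, one of its Jordan--H\"older factors would have no theta divisor and rank less than $4$.
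\end{proof}

The bundle $E^\dagger$ satisfies the same hypotheses as $E$. We mark its objects with a prime: $a'_L$, $V'_M$, $\gamma'_M$, and so on. Every statement about $E$ below holds also for $E^\dagger$. Since $M\sigma^*M\cong H$, the pairing $\gen{\,,}$ gives
$$\beta:V_M\times V'_M\lra H^0(KH)=H^0(\bb P^1,\al O(g)).$$
Its value $\beta_x$ at $x=\pi(p)$ is, up to a scalar, the pairing of $s(p)\in E_p$ with $t(\sigma p)\in E^\dagger_{\sigma p}\cong E_p^*$.

The kernel $\al K$ of $d$ on $J$ is reflexive of rank one, hence invertible. Let $\Sigma\subset J$ be the group of translations which preserve its isomorphism class.

\begin{lemm}\label{curves}
\begin{enumerate}
\item The group $\Sigma$ is finite.
\item For general $M$, no non-zero element of $V_M$ is orthogonal to $V'_M$ for $\beta$.
\item For general $L$, the section $a_L$ has no zero.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Suppose that $\Sigma$ contains an abelian variety $B\neq0$. On a general translate of $B$, the line bundle $\al K$ is algebraically trivial, and the evaluation $\al K\ra E_p\otimes\al P_p$ is non-zero for general $p\in X$. So $\al P_p|_B$ does not depend on $p$. This is impossible, since $X$ generates $\hat J$.

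For general $M$, the curve $j_M:y\mapsto M(-y)$ avoids the locus of codimension at least $2$ where $\al K$ is not a subbundle of $F^0$. Therefore $N_M\cong j_M^*\al K\otimes\al O(-x_0)$. By (1), the map $M\mapsto N_M$ is dominant onto $\Pic^{-e}(X)$, where $e=-\deg N_M$.

(2) We have $H^0(EMH^{-1})=0$ by Lemma \ref{increments}, so no non-zero element of $V_M$ vanishes on a fibre of $\pi$. In particular $\gamma_M$ does not factor through $\pi$. On a hyperelliptic curve this forces $N_M^{-1}$ to be non-special. It has four independent sections, so
\begin{equation}\label{lower}
e\geqslant g+3.
\end{equation}
Consider the composite $\sigma^*N_M\ra V_M\otimes\al O_X\ra EM$. It evaluates $\gamma_M(\sigma p)$ at $p$, so it has no zero outside the Weierstrass points. Let $z$ be a coordinate at a Weierstrass point with $\sigma z=-z$. A local lift of $\gamma_M$ has the form $\gamma_M(y)(z)=(z-y)c(y,z)$, with $c(0,0)\neq0$. So the composite has a simple zero there. Its saturated image is thus
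$$A_M\cong\sigma^*N_M\otimes H^{g+1},\qquad\deg A_M=2g+2-e.$$
We have $\beta_{\pi(p)}(\gamma_M(\sigma p),\cdot)=0$, as one sees by evaluating at $\sigma p$. Hence $A_M$ is the annihilator of the rank three sheaf generated by $V'_M$. An element of $V_M$ orthogonal to $V'_M$ is therefore a section of $A_M$. But $A_M$ is a general line bundle of degree at most $g-1$, so it has no section.

(3) In the same way $G_M$ lies in the kernel of the surjection $EM\ra KH\otimes\sigma^*A_M'^{-1}$, whose target has degree $e'-2$. So $e+e'-2\leqslant4g$, and (\ref{lower}) for $e'$ gives $e\leqslant3g-1$.

Suppose that the general $a_L$ has a zero. Take $M$ very general. For general $y$, the section $\gamma_M(y)$ then vanishes at some $y'\neq y$. The point $y'$ moves with $y$. Otherwise all of $V_M$ would vanish at $y'$, so $V_M$ would inject into the fibre of $EM(-y')$ at $\sigma y'$, and $G_M$ would have rank $4$. Hence $\gamma_M(y')=\gamma_M(y)$, and the map from $X$ to the normalisation $C$ of $\gamma_M(X)$ has degree $m\geqslant2$.

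The line bundles pulled back from curves of genus between $1$ and $g-1$ lie in countably many proper subvarieties of $\Pic^{-e}(X)$. So $C=\bb P^1$. As the map does not factor through $\pi$, we have $m\geqslant g+1$. Then $e\geqslant3m>3g-1$, a contradiction.
\end{proof}

\subsection{The pairing}
Let $J^\circ\subset J$ be the dense open set of those $L$ for which $h^0(EL)=1$ and neither $a_L$ nor $a'_L$ has a zero. For $L\in J^\circ$ and $p\in X$, let $u_p(L)\subset E_p$ be the line spanned by $a_L(p)$.

For every $p$, the locus $\{L\,|\,H^0(EL(-p))\neq0\}$ contains no divisor $D$. Otherwise a general $L$ would lie in $D+y-p$ for some $y$, and $a_L$ would vanish at $y$. So the rational map $u_p:J\dashrightarrow\bb P(E_p)$ is given by sections of $\al K^{-1}\al P_p$ without base divisor. Consequently
\begin{equation}\label{translation}
\text{a translation which leaves $u_p$ invariant belongs to the finite group $\Sigma$.}
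\end{equation}

Let $x=\pi(p)$ be any point of $\bb P^1$, and let $M\in\Pic^1(X)$ be such that $M(-p)$ and $M(-\sigma p)$ lie in $J^\circ$. Then $EMH^{-1}$ and $E^\dagger MH^{-1}$ have no sections, so $V_M$ and $V'_M$ have dimension $4$. Their images in the fibres at $p$ and $\sigma p$ are hyperplanes. For $t\in V'_M$, the section $\gen{a_{M(-\sigma p)},t}$ of $K(p)$ vanishes at $p$, by the residue theorem. So the image of $V'_M$ in $E_p^*$ is the annihilator of $u_p(M(-\sigma p))$. We conclude that $\beta_x$ has rank at least $2$ and that
\begin{equation}\label{kernel}
\beta_x(s,\cdot)=0\iff s(p)\in u_p(M(-\sigma p)).
\end{equation}

\begin{defi}
Let $L\in J^\circ$, $y\in X$ and $x\in\bb P^1\setminus\{\pi(y)\}$. The pair $(L,y)$ is \emph{regular at $x$} if, for each $p\in\pi^{-1}(x)$, we have $L(y-\sigma p)\in J^\circ$ and
$$u_p(L)\neq u_p(L(y-\sigma p)),\qquad u'_p(L)\neq u'_p(L(y-\sigma p)).$$
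\end{defi}

This is an open condition on $(L,y,x)$. By (\ref{kernel}) it implies that, for $M=L(y)$, the elements $a_L\in V_M$ and $a'_L\in V'_M$ are not in the kernels of $\beta_x$.

\begin{lemm}\label{regular}
\begin{enumerate}
\item Let $y$ be general. For every $x\neq\pi(y)$, the pair $(L,y)$ is regular at $x$ for general $L$.
\item Let $L$ be general. For every $x$, the pair $(L,y)$ is regular at $x$ for general $y$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) A non-zero point of $J$ is a difference of two points of $X$ in finitely many ways. So, for general $y$, no class $y-\sigma p$ with $\sigma p\neq y$ lies in $\Sigma\cup\Sigma'$. Apply (\ref{translation}).

(2) The line bundles $L_{-1}$ of degree $-1$ with $L_{-1}+X\subset J\setminus J^\circ$ form a set of codimension at least $2$. So for general $L$ and every $p$, we have $L(y-\sigma p)\in J^\circ$ for general $y$. Note that $L(y-\sigma p)=L(p-\sigma y)$.

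Suppose that $u_p(L)=u_p(L(p-\sigma y))$ for general $y$. View the $a_{L(p-\sigma y)}$ as sections of $EL(p)$. Their values at $p$ lie in a fixed line, and the kernel of evaluation at $p$ is spanned by $a_L$. So they lie, together with $a_L$, in a space of dimension $2$. A general point $\sigma y$ is a zero of a non-zero member of this space, so the space spans a line subbundle. Thus $a_L$ and $a_{L(p-\sigma y)}$ span the same line subbundle of $E$. As neither has a zero, $L\cong L(p-\sigma y)$, which is absurd. The same argument applies to $u'_p$.
\end{proof}

\begin{lemm}\label{twopaths}
In (\ref{square}), let $(L,y_1,y_2)$ be general and let $x\neq\pi(y_1),\pi(y_2)$. Then either $(L,y_1)$ and $(L',y_2)$ are both regular at $x$, or $(L,\sigma y_2)$ and $(L',\sigma y_1)$ are both regular at $x$.
\end{lemm}
\begin{proof}
Suppose not. On some analytic open set there is then a holomorphic function $x(L,y_1,y_2)$, different from $\pi(y_1)$ and $\pi(y_2)$, at which one of the first two pairs and one of the last two both fail to be regular. A general pair fails to be regular at finitely many points only. So $x$ is locally a function of each of these two pairs alone.

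If the two pairs have the same line bundle, then $x$ depends only on this line bundle. This contradicts Lemma \ref{regular}(2).

Otherwise, by symmetry, the pairs are $(L,y_1)$ and $(L',\sigma y_1)$. For fixed $y_1$, the function $x$ of $L'$ is then constant on the curves $y_2\mapsto L(y_1-y_2)$. The tangent directions of these curves at a given $L'$ fill an open part of the canonical image of $X$, so they span the tangent space of $J$. Hence $x$ depends only on $y_1$. This contradicts Lemma \ref{regular}(1).
\end{proof}

\subsection{Construction of the form}
Let $(R,\ak m)$ be an Artinian local $\bb C$-algebra, possibly $\bb C$, and let $E_R$ be a deformation of $E$ without theta divisor. We keep the same notation for the objects attached to $E_R$.

Locally on $J^\circ_R$, the complex $\al R(E_R)$ is the zero $1\times1$ matrix. So for $L\in J^\circ$ the modules $H^0(E_RL)$ and $H^0(E_R^\dagger L)$ are free, with generators $a_L$ and $a'_L$. The section $a_L$ extends to every first order deformation of $L$, so
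\begin{equation}\label{orth}
\gen{a_L,a'_L}=0.
\end{equation}
For general $M$, the modules $V_M$ and $V'_M$ are free of rank $4$. On the open set $X_M=\{y\,|\,M(-y)\in J^\circ\}$, the sheaf $G_M$ is a subbundle of $E_RM$, and the kernel of evaluation at $y$ is generated by $\gamma(y)=a_{M(-y)}$. We put $\gamma'(y)=a'_{M(-y)}$.

\begin{prop}\label{projective}
For general $M$ there is an isomorphism $\varphi_M:V_M\ra V'_M$, unique up to $R^*$, such that $\varphi_M\gamma(y)\in R^*\gamma'(y)$ for all $y\in X_M$. The form $\beta(s,\varphi_Mt)$ is alternating.
\end{prop}
\begin{proof}
For general $x=\pi(p)$, the vectors $\gamma(p)$ and $\gamma(\sigma p)$ lie in the left kernel of $\beta_x$ and are independent modulo $\ak m$. So the $3\times3$ minors of $\beta$ vanish identically.

Let $x$ be a point of $\bb P^1$, closed or generic, where the reduction of $\beta$ has rank at least $2$. Over the local ring $\al O=R\otimes\al O_{\bb P^1,x}$, the form $\beta$ induces a perfect pairing between free quotients $\bar V$ and $\bar V'$, of rank $2$, of $V_M\otimes_R\al O$ and $V'_M\otimes_R\al O$. Identify $\bar V'$ with $\bar V$ so that this pairing is the determinant. If the images of $\gamma(y)$ and $\gamma'(y)$ are unimodular, then (\ref{orth}) gives
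$$\bar\gamma'(y)=\lambda(y)\bar\gamma(y),\qquad\lambda(y)\in\al O^*.$$
At the generic point this holds for general $y$, and $\bar\gamma(y_1)$, $\bar\gamma(y_2)$ form a basis for general $y_1,y_2$, by Lemma \ref{nonplanar}. We can therefore define
\begin{equation}\label{rho}
\rho=\frac{\beta(\gamma(y_1),\gamma'(y_2))}{\beta(\gamma(y_2),\gamma'(y_1))}=-\frac{\lambda(y_2)}{\lambda(y_1)}\ \in\ (R\otimes\bb C(x))^*.
\end{equation}
We claim that $\rho$ is a unit at every point of $\bb P^1$, so that $\rho\in R^*$.

Put $L=M(-y_1)$ and $L'=M(-y_2)$, and let $M'$ be as in (\ref{square}). The numerator of $\rho$ is the image of $\gen{a_L,a'_{L'}}$ under the embedding $KLL'^{-1}\ra KH$ with divisor $y_1+\sigma y_2$. If we use $M'$ in place of $M$, we get the same divisor. The same holds for the denominator. So $M$ and $M'$ give the same $\rho$, up to a constant. By Lemma \ref{twopaths}, at each $x\neq\pi(y_1),\pi(y_2)$ one of these two computations expresses $\rho$ as a quotient of units of $\al O$.

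The numerator and the denominator both vanish at $\pi(y_1)$ and $\pi(y_2)$. It remains to see that these zeros are simple modulo $\ak m$. By symmetry it suffices to treat the numerator at $\pi(y_1)$, with $R=\bb C$. If this zero were double for general $y_1,y_2$, then $\beta(\gamma(y),\cdot)$ would have a double zero at $\pi(y)$ for general $y$. Differentiating the identity $\beta_{\pi(y)}(\gamma(y),\cdot)=0$, we would find that $\dot\gamma(y)$ lies in the left kernel of $\beta_{\pi(y)}$. This kernel is spanned by $\gamma(y)$ and $\gamma(\sigma y)$. It would then have zero derivative, so it would be constant, contrary to Lemma \ref{nonplanar}. This proves the claim.

Now work at the generic point of $\bb P^1$. By the claim and (\ref{rho}), we can rescale the identification $\bar V'=\bar V$ so that $\lambda(y)\in R^*$ for general $y$. The maps $V_M\ra\bar V$ and $V'_M\ra\bar V$ are maps of free $R$-modules which are injective modulo $\ak m$, by Lemma \ref{curves}(2). So they are injective. They have the same image, because the $\gamma(y)$ span $V_M$ and the $\gamma'(y)$ span $V'_M$. This defines $\varphi_M$, and $\beta(s,\varphi_Mt)$ is alternating. The proportionality holds for general $y$, hence on $X_M$. Uniqueness holds because five general points of $\gamma_M(X)$ form a projective frame.
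\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(1)]
We show that $E_R$ is $\sigma$-alternating. Let $\sr E$ and $\sr E'$ be the generic stalks of $E_R$ and $E_R^\dagger$. They are free of rank $4$ over $R\otimes\bb C(X)$. Using rational trivialisations of line bundles, we regard $a_L$ as an element of $\sr E$, and the generic stalk $\sr G_M$ of $G_M$ as a direct summand of $\sr E$ of rank $3$.

The map $\varphi_M$ induces an isomorphism $G_M\cong G'_M$ on $X_M$, hence a map $\varphi_M:\sr G_M\ra\sr E'$ independent of the trivialisation of $M$. Pullback by $\sigma$ acts by $-1$ on $H^0(K\otimes\pi^*\al O(1))$, since the invariant part is $H^0(\bb P^1,\al O(-1))=0$. So the last assertion of Proposition \ref{projective} says that
\begin{equation}\label{alt}
\gen{s,\varphi_Mt}=\sigma^*\gen{t,\varphi_Ms}
\end{equation}
for $s,t\in V_M$. By sesquilinearity this holds for all $s,t\in\sr G_M$.

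Fix a general $L$, and normalise each $\varphi_{L(y)}$ by $a_L\mapsto a'_L$. For general $y,z$ put $L_{yz}=L(y+z)H^{-1}$ and $a_{yz}=a_{L_{yz}}$. This element lies in $\sr G_{L(y)}$ and in $\sr G_{L(z)}$. Both $\varphi_{L(y)}$ and $\varphi_{L(z)}$ send it to a multiple of $a'_{yz}$. By (\ref{alt}), both images have the same pairing with $a_L$, namely $\sigma^*\gen{a_{yz},a'_L}$. Since $\gen{a_L,a'_{yz}}$ is non-zero modulo $\ak m$, the two images are equal.

The modules $\sr G_{L(y)}$ and $\sr G_{L(z)}$ are distinct modulo $\ak m$. Otherwise they would define a fixed subbundle of $E$ of rank $3$ with $\eta_1=3$, contrary to Lemma \ref{increments}. So their sum is $\sr E$, and their intersection has the basis $a_L,a_{yz}$. Hence $\varphi_{L(y)}$ and $\varphi_{L(z)}$ glue to an isomorphism $\psi_L:\sr E\ra\sr E'$.

For a general third point $w$, the module $\sr G_{L(w)}$ has the basis $a_L,a_{wy},a_{wz}$, by Lemma \ref{nonplanar}. On these elements $\psi_L$ agrees with $\varphi_{L(w)}$. So $\psi_L$ extends $\varphi_{L(w)}$ for general $w$.

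Now $\psi_L$ and $\psi_{L_{yz}}$ are proportional on $\sr G_{L(y)}$ and on $\sr G_{L(z)}$, with factors in $R^*$. The two factors are equal, as one sees on $a_L$. Therefore $\psi_L$ does not depend on the general $L$, up to $R^*$. Call it $\psi$.

Let $p$ be any point of $X$. For general $M$ we have $p\in X_M$, so $\psi$ is regular on the subbundle $G_MM^{-1}$ near $p$. Modulo $\ak m$, the fibre of this subbundle is the annihilator of $u'_{\sigma p}(M(-p))$, which varies with $M$ by (\ref{translation}). So these subbundles span $E_R$ near $p$, and $\psi$ is regular at $p$. Since $E$ and $E^\dagger$ have the same degree, $\psi:E_R\ra E_R^\dagger$ is an isomorphism.

Any two elements of the basis $a_L,a_{yz},a_{wy},a_{wz}$ of $\sr E$ lie in a common $\sr G_M$. So $\psi$ is $\sigma$-alternating by (\ref{alt}). Finally $E$ is odd, because $h^0(EL)=1$ for general $L$.

We have shown that all points of $\al B_4$ are stable, and that all its Artinian points belong to $\al S_4$. Since $\al S_4\subset\al B_4$, the two schemes are equal.
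\end{proof}

\section{The intersection of two quadrics}\label{quadrics}
The variety $\bb F$ is smooth and connected of dimension $5(g-2)$ (see \cite{Re}, \cite{DM}). It is a point for $g=2$. For $g\geqslant3$, adjunction in the Grassmannian gives $K_{\bb F}=\al O(-4)$, so $\bb F$ is a Fano variety. In all cases it is simply connected and $\chi(\al O_{\bb F})=1$.

\subsection{A quadratic bundle on the line}
Let $F\in\al S_4$. Fix a trivialisation of $\det F$ and a $\sigma$-alternating isomorphism $\psi:\sigma^*F\ra F^*$ with $\det\psi=1$. The bundle $\Lambda^2F$ is orthogonal, and $\Lambda^2\psi$ gives an isometric lift $\tau$ of $\sigma$ to $\Lambda^2F$, of order two. At a Weierstrass point $w$, the form $\psi_w$ is symplectic with Pfaffian $\epsilon_w=\pm1$. A computation in a symplectic basis shows that $\tau_w$ has the eigenvalue $\epsilon_w$ once and $-\epsilon_w$ five times. Let $T$ be the reduced divisor of those $w$ with $\epsilon_w=1$.

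\begin{lemm}
The degree of $T$ is odd.
\end{lemm}
\begin{proof}
By Tsen's theorem the norm $\bb C(X)^*\ra\bb C(x)^*$ is surjective. So $\psi$ is generically hyperbolic, and $F$ has an isotropic subbundle $A$ of rank $2$. Scaling the extension deforms $(F,\psi)$ to $A\oplus\sigma^*A^*$, without changing $T$ or the parity. This parity is that of $\chi(A\kappa)=\deg A$. The trivialisation of the determinant gives a linearisation of $\det A$, whose signs at the Weierstrass points are the $\epsilon_w$, up to a common sign. So $(\det A)(-T)$ descends to $\bb P^1$, and $\deg T\equiv\deg A\bmod2$.
\end{proof}

On $\Lambda^2F(T)$, the involution has the eigenvalue $-1$ exactly once at every Weierstrass point. Put
$$\al U=\big(\pi_*\Lambda^2F(T)\big)^{\tau}\otimes\al O\Big(\frac{1-\deg T}{2}\Big).$$
This bundle of rank $6$ carries a symmetric map $q:\al U\ra\al U^*(1)$, whose determinant has simple zeros at the $\lambda_i$ and no other zero. Hence $\deg\al U^*=g-2$. As $\pi^*\al U$ is a subsheaf of a semistable bundle of slope $1$, we have $H^0(\al U(-1))=0$. So $\al U^*$ is generated by its sections.

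Another choice of $\psi$ changes at most the sign of $\tau$, and then replaces $T$ by its complement. This twists $\Lambda^2F(T)$ by a linearised line bundle which descends to $\bb P^1$. So $(\al U,q)$ depends only on $F$, up to scalars. For the same reason, it is unchanged if $F$ is replaced by $F^*$, or by $F\eta$ with $\eta\in J[4]$.

Conversely, $\Lambda^2F$ is a twist of the elementary transform of $\pi^*\al U$ along the kernels of $q$. The maximal isotropic subspaces of its fibres form two projective bundles, $\bb P(F)$ and $\bb P(F^*)$. So $(\al U,q)$ determines this unordered pair.

\subsection{The isotropic subspace}
Let $\al T=\al U^*(-1)/q\,\al U(-2)$. The space $C=H^0(\al T)$ is the direct sum of lines $C_i$, one for each $\lambda_i$. It contains the subspace
$$W=H^0(\al U^*(-1)),\qquad\dim W=g-2.$$
The form $q^{-1}$ on $\al U^*$ has values in $\al O(-1)$ and simple poles at the $\lambda_i$. Identify $\al O(-2)$ with $K_{\bb P^1}$. The sum of the residues of $q^{-1}$ at the $\lambda_i$ is then a perfect pairing $(\,,)$ between $H^0(\al T(1))$ and $C$.

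A linear form $\ell$ on $\bb P^1$ gives the quadratic form $Q_\ell(c)=(\ell c,c)$ on $C$. By the residue theorem, $W$ is isotropic for every $Q_\ell$. A \emph{frame} is a choice of generators $e_i\in C_i$ with all $Q_1(e_i)$ equal, up to a common scalar. In a frame, the pencil $(Q_\ell)$ is spanned by $\sum z_i^2$ and $\sum\lambda_iz_i^2$, so $W$ becomes a point of $\bb F$.

\begin{lemm}\label{monad}
The point $W\in\bb F$ determines $(\al U,q)$ with its frame, up to scalars.
\end{lemm}
\begin{proof}
By Serre duality, the natural map $s\mapsto\bar s$ identifies $H^0(\al U^*)$ with the annihilator of $W$ in $H^0(\al T(1))$. So $\al U$ is a subbundle of $(C/W)\otimes\al O$.

Let $x$ be distinct from the $\lambda_i$, with equation $\ell$. An element $c\in C$ is $Q_\ell$-orthogonal to $W$ if and only if $\ell c=\bar s$ for some $s\in H^0(\al U^*)$. For $t\in H^0(\al U^*)$, the residue theorem applied to $q^{-1}(t,s)/\ell$ gives
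$$(\bar t,c)=-\mathrm{Res}_x\big(q^{-1}(t,s)/\ell\big).$$
Thus the fibre $\al U_x$ is $W^\perp/W$, where $\perp$ refers to $Q_\ell$, and $Q_\ell$ induces $-q$ on it. This recovers $(\al U,q)$. The frame is recovered too, since $H^0(\al U^*)=(C/W)^*$ maps onto each $C_i^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(2)]
The variety $\al S_4=\al B_4$ is smooth, projective and non-empty, of pure dimension $5(g-2)$. The constructions above work in families. Frames form a torsor $\tilde{\al S}\ra\al S_4$ under the group $G=\{\pm1\}^{2g+2}/\pm1$, of order $2^{2g+1}$, and $W$ defines a morphism
$$f:\tilde{\al S}\lra\bb F.$$
By Lemma \ref{monad} over the dual numbers, a tangent vector killed by $df$ deforms $\bb P(F)$ trivially. As the determinant is fixed, the vector is zero. The dimensions agree, so $f$ is finite \'etale.

Let $F_0$ be the bundle underlying a point of $\tilde{\al S}$. By Lemma \ref{monad}, the fibre of $f$ through this point is the set of bundles $F\in\al S_4$ with a similarity $\al U(F)\cong\al U(F_0)$, taken up to scalars. Such a similarity induces an isomorphism of $\bb P(F)$ with $\bb P(F_0)$ or with $\bb P(F_0^*)$, and is determined by it. The bundles with trivial determinant equipped with such an isomorphism are the $F_0\eta$ and the $F_0^*\eta$, with $\eta\in J[4]$. All of them occur, as we saw above. So $f$ has degree $2\cdot4^{2g}$.

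Since $\bb F$ is simply connected, $\tilde{\al S}$ is a disjoint union of $2^{4g+1}$ copies of $\bb F$. No non-trivial finite group acts freely on $\bb F$, because $\chi(\al O_{\bb F})=1$. Hence $G$ permutes these copies freely, and $\al S_4=\tilde{\al S}/G$ is a disjoint union of $2^{2g}$ copies of $\bb F$.
\end{proof}

\end{document}
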